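\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{IT}{Isomorphism Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\bp}{\mathbin{\square}}
\newcommand{\ltp}{\boxtimes}
\newcommand{\ltr}{\vartriangleleft}
\newcommand{\utr}{{\bigtriangleup}}
\newcommand{\dtr}{{\bigtriangledown}}
\newcommand{\ci}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\pr}[1]{\langle#1\rangle}
\newcommand{\jz}{$\set{\vee,0}$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\BoxCl}{Box}

\begin{document}

\title[Congruences of box products]
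{Congruences of box products: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Gr\"atzer and F.~Wehrung proved that
\[
  \Conc(A\ltp B)\cong\Conc A\otimes\Conc B
\]
whenever the lattice tensor product $A\ltp B$ of the lattices $A$ and $B$
is defined. Their proof starts from a theorem on capped sub-tensor products
and continues by direct limits and by duality.

We give a short, self-contained proof that treats all cases at once. The
congruences of $A\ltp B$ and the bi-ideals of $\Conc A\times\Conc B$ are
both identified with the binary relations on $A\times B$ that describe a
congruence in each coordinate separately. The explicit formulas for the
isomorphism and the two theorems on representable semilattices follow.
\end{abstract}

\maketitle

\section{Introduction}

G.~Gr\"atzer, H.~Lakser, and R.~W. Quackenbush \cite{GLQ} proved that
$\Con(A\otimes B)\cong\Con A\otimes\Con B$, for finite lattices $A$
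and~$B$. For infinite lattices with zero, $A\otimes B$ may fail to be a
lattice. To repair this, G.~Gr\"atzer and F.~Wehrung \cite{Box} introduced
the box product $A\bp B$ and its ideal $A\ltp B$, the lattice tensor
product. Their main result is the following.

\begin{IT}
Let $A$ and $B$ be lattices such that $A\ltp B$ is defined. Then
\begin{equation}\label{E:iso}
  \Conc(A\ltp B)\cong\Conc A\otimes\Conc B.
\end{equation}
\end{IT}

It appears in \cite{Box} as Theorems 7.3, 9.3, and 10.1, one for each of the
three situations in which $A\ltp B$ is defined: both lattices have a zero;
one of them is bounded; both have a unit, in which case $A\ltp B=A\bp B$.
The first case is deduced from the main theorem of a separate paper
\cite{Rev}, on capped sub-tensor products. The second is reduced to the
first by making the box product a functor and passing to a direct limit.
The third is reduced to the first by duality. The surveys \cite{Survey} and
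\cite{TuWe} follow the same route, and we know of no other proof of the full
statement. G.~Gr\"atzer and M.~Greenberg \cite{GG} reproved a special case,
with one factor finite, by coordinatization.

In this paper, we prove \eqref{E:iso} from the definitions. Call a binary
relation $\prec$ on $A\times B$ a \emph{bicongruence}, if, on fixing the two
entries from either lattice, the statement $\pr{a,b}\prec\pr{c,d}$ becomes
the order of the other lattice modulo some congruence. We show that
\[
  \Con(A\ltp B)\ \cong\ \set{\text{bicongruences}}\ \cong\
  \set{\text{bi-ideals of }\Conc A\times\Conc B}.
\]
The second isomorphism is a formality (Lemma~\ref{L:biideal}). The first
rests on a cut rule for bicongruences, proved by a short induction
(Lemma~\ref{L:cut}). Passing to compact elements gives \eqref{E:iso},
together with one formula for the isomorphism (Theorem~\ref{T:main}) that
specializes to the three formulas of \cite{Box}.

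A \jz-semilattice is \emph{representable}, if it is isomorphic to $\Conc M$,
for some lattice $M$. It is \emph{$\set{0}$-representable} if $M$ can be
chosen with zero, and \emph{$\set{0,1}$-representable} if $M$ can be chosen
bounded. In Section~\ref{S:cases}, we recover the two applications given
in \cite{Box}:

\begin{TA}
The class of $\set{0}$-representable semilattices is closed under tensor
products.
\end{TA}

\begin{TB}
The tensor product of a $\set{0,1}$-representable semilattice and a
representable semilattice is representable.
\end{TB}

We use the following notation. For a congruence $\alpha$ of a lattice $M$,
we write $x\leq_\alpha y$ for $x/\alpha\leq y/\alpha$. As in \cite{TuWe}, we
put $\Theta^+(x,y)=\Theta(x\wedge y,x)$; this is the least $\alpha$ with
$x\leq_\alpha y$. The compact congruences are the finite joins of these. The
ideals of $\Conc M$ are the sets $\setm{\xi\in\Conc M}{\xi\leq\alpha}$, for
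$\alpha\in\Con M$.

For \jz-semilattices $S$ and $T$, a set $I\ci S\times T$ is a
\emph{bi-ideal}, if $\setm{s}{\pr{s,t}\in I}$ is a (nonempty) ideal of $S$,
for every $t\in T$, and symmetrically. The bi-ideals form an algebraic
lattice, and $S\otimes T$ is its semilattice of compact elements. The least
bi-ideal containing $\pr{s,t}$ is denoted by $s\otimes t$. These elements
join-generate $S\otimes T$, and $\otimes$ distributes over finite joins.

If $R$ is a binary relation and $X$, $Y$ are sets, then $X\mathrel{R}Y$
means that $x\mathrel{R}y$, for all $x\in X$ and $y\in Y$. Here we write $x$
for $\set{x}$. A nonnegative integer $n$ also denotes the set
$\set{0,\dots,n-1}$.

\section{The lattice tensor product}\label{S:ltp}

We fix lattices $A$ and $B$, and we order $P=A\times B$ componentwise. The
definitions and facts of this section come from \cite[Sections 2
and~3]{Box}. We prove the little that we need.

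\begin{definition}
Write $\pr{a,b}\ltr\pr{c,d}$, if $a\leq c$ or $b\leq d$. Put
\[
  a\circ b=\setm{p\in P}{p\leq\pr{a,b}},\qquad
  c\bp d=\setm{p\in P}{p\ltr\pr{c,d}}.
\]
The sets $c\bp d$ are called \emph{boxes}. For $X$, $Y\ci P$, put
\[
  X^\utr=\setm{q\in P}{X\ltr q},\qquad
  Y^\dtr=\setm{p\in P}{p\ltr Y},\qquad
  \BoxCl(X)=(X^\utr)^\dtr.
\]
The \emph{box product} $A\bp B$ consists of the sets $Y^\dtr$, with $Y$
finite and nonempty.

Let $\bot$ be the set of all pairs in which some coordinate is a zero of its
lattice (so $\bot$ may be empty), and let $a\ltp b=(a\circ b)\cup\bot$. A
set is \emph{confined}, if it is contained in some $a\ltp b$. The
\emph{lattice tensor product} $A\ltp B$ is the set of confined members of
$A\bp B$, ordered by containment. It is \emph{defined}, if it is nonempty.
\end{definition}

Call a set \emph{closed}, if it is an intersection of boxes. Then
$\BoxCl(X)$ is the least closed set containing $X$. A closed set is
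hereditary and contains $\bot$; if it contains $\pr{x,b}$ and $\pr{y,b}$,
then it contains $\pr{x\vee y,b}$. Indeed, every box has these properties.
The set $a\ltp b$ is closed, being the intersection of all the boxes
$a\bp y$ and $x\bp b$, for $x\in A$ and $y\in B$.

\begin{lemma}\label{L:fg}
Let $H\in A\ltp B$.
\begin{enumerate}
\item[(i)] $H=\BoxCl(X)$, for some finite nonempty $X\ci P$.
\item[(ii)] If $X\ci P$ is finite and nonempty and $H\ci\BoxCl(X)$, then
$\BoxCl(X)\in A\ltp B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\bigcap_{i<n}(c_i\bp d_i)\ci a\ltp b$, with $n>0$.

(i). For $S\ci n$, the pair
\[
  p_S=\Bigl\langle a\wedge\bigwedge_{i\in S}c_i,\
  b\wedge\bigwedge_{i\in n-S}d_i\Bigr\rangle
\]
belongs to $H$. Each $\pr{x,y}\in H-\bot$ lies below $p_S$, for
$S=\setm{i}{x\leq c_i}$. So we can take $X=\setm{p_S}{S\ci n}$.

(ii). Let $X=\setm{\pr{a_j,b_j}}{j<m}$. Put $u=\bigwedge_ic_i$ and
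$v=\bigwedge_id_i$, so that $u\bp v\ci H$. For $S\ci m$, the pair
\[
  q_S=\Bigl\langle u\vee\bigvee_{j\in S}a_j,\
  v\vee\bigvee_{j\in m-S}b_j\Bigr\rangle
\]
belongs to $X^\utr$. Let $c\bp d\neq P$ be a box containing $X$, and hence
$u\bp v$. Choose $\pr{s,t}\notin c\bp d$. Since $\pr{u,t}$ and $\pr{s,v}$
lie in $c\bp d$, we get $u\leq c$ and $v\leq d$. Thus $q_S\leq\pr{c,d}$, for
$S=\setm{j}{a_j\leq c}$. It follows that
$\BoxCl(X)=\setm{q_S}{S\ci m}^\dtr\in A\bp B$. This set is confined, because
the closed set $(\bigvee_ja_j)\ltp(\bigvee_jb_j)$ contains~$X$.
\end{proof}

\begin{corollary}\label{C:lattice}
If $A\ltp B$ is defined, then it is a lattice. For members of $A\ltp B$,
presented by finite nonempty sets, the operations are
\begin{equation}\label{E:ops}
  \BoxCl(X)\vee\BoxCl(X')=\BoxCl(X\cup X'),\qquad
  Y^\dtr\wedge Y'^{\dtr}=Y^\dtr\cap Y'^{\dtr}=(Y\cup Y')^\dtr.
\end{equation}
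Moreover, $A\ltp B$ is closed under intersection with boxes, and every
$p\in P$ lies in some member of $A\ltp B$.
\end{corollary}

\begin{proof}
The statements on intersections are clear, and joins exist by
Lemma~\ref{L:fg}. By the same lemma, if $\BoxCl(X)\in A\ltp B$ with $X$
finite, then $\BoxCl(X\cup\set{p})\in A\ltp B$.
\end{proof}

\section{Bicongruences}\label{S:bicong}

A binary relation $\rho$ on a lattice $M$ is \emph{admissible}, if it is
transitive, contains $\leq$, and satisfies
\[
  x\mathrel\rho z\text{ and }y\mathrel\rho z
  \ \Rightarrow\ x\vee y\mathrel\rho z,\qquad
  z\mathrel\rho x\text{ and }z\mathrel\rho y
  \ \Rightarrow\ z\mathrel\rho x\wedge y.
\]
Clearly, an intersection of admissible relations is admissible. The next
lemma is well known; compare G.~Cz\'edli and L.~Szab\'o \cite{CzSz}.

\begin{lemma}\label{L:adm}
The map $\alpha\mapsto{\leq_\alpha}$ is an order isomorphism from $\Con M$
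onto the set of admissible relations on $M$.
\end{lemma}

\begin{proof}
The relation $\leq_\alpha$ is admissible, and
$\alpha={\leq_\alpha}\cap{\geq_\alpha}$. If $\rho$ is admissible, then
$x\mathrel\rho y$ implies that $x\vee z\mathrel\rho y\vee z$ and
$x\wedge z\mathrel\rho y\wedge z$. So $\alpha=\rho\cap\rho^{-1}$ is a
congruence, and $x\mathrel\rho y$ iff $x\mathrel\rho x\wedge y$ iff
$x\leq_\alpha y$. Both correspondences are isotone.
\end{proof}

\begin{definition}
Let $\prec$ be a binary relation on $P$. For $b$, $d\in B$ and $a$,
$c\in A$, the \emph{$A$-section at $b$, $d$} and the \emph{$B$-section at
$a$, $c$} are, respectively,
\[
  \setm{\pr{x,y}\in A^2}{\pr{x,b}\prec\pr{y,d}}\quad\text{and}\quad
  \setm{\pr{s,t}\in B^2}{\pr{a,s}\prec\pr{c,t}}.
\]
We call $\prec$ a \emph{bicongruence}, if all its sections are admissible.
\end{definition}

A bicongruence contains $\ltr$. It is also \emph{monotone}: if
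$p'\leq p\prec q\leq q'$, then $p'\prec q'$, as we see by changing one
coordinate at a time. It need not be transitive.

\begin{lemma}\label{L:biideal}
For a bi-ideal $I$ of $\Conc A\times\Conc B$, define
\[
  \pr{a,b}\prec_I\pr{c,d}\quad\text{iff}\quad
  \pr{\Theta^+(a,c),\Theta^+(b,d)}\in I.
\]
Then $I\mapsto{\prec_I}$ is an order isomorphism from the lattice of
bi-ideals onto the set of bicongruences.
\end{lemma}

\begin{proof}
Given $b$ and $d$, the ideal $\setm{\xi}{\pr{\xi,\Theta^+(b,d)}\in I}$
consists of the compact congruences below some $\alpha\in\Con A$. So the
$A$-section of $\prec_I$ at $b$, $d$ is $\leq_\alpha$. By symmetry,
$\prec_I$ is a bicongruence. Since compact congruences are finite joins of
congruences $\Theta^+(x,y)$, we have $I\ci J$ iff
${\prec_I}\ci{\prec_J}$.

Now let $\prec$ be a bicongruence. Let $I$ consist of all
$\pr{\xi,\eta}\in\Conc A\times\Conc B$ such that $\pr{x,s}\prec\pr{y,t}$
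whenever $x\leq_\xi y$ and $s\leq_\eta t$. For a fixed $\eta$, the
intersection of the $A$-sections at all $s\leq_\eta t$ is admissible, so it
equals some $\leq_\alpha$; then $\pr{\xi,\eta}\in I$ iff $\xi\leq\alpha$.
By symmetry, $I$ is a bi-ideal, and clearly ${\prec_I}\ci{\prec}$.

Conversely, let $\pr{a,b}\prec\pr{c,d}$, and put $\xi=\Theta^+(a,c)$,
$\eta=\Theta^+(b,d)$. By Lemma~\ref{L:adm}, the $A$-section at $b$, $d$
contains $\leq_\xi$. So for $x\leq_\xi y$, the $B$-section at $x$, $y$
contains $\pr{b,d}$, and therefore it contains $\leq_\eta$. Thus
$\pr{\xi,\eta}\in I$.
\end{proof}

The following lemma is our substitute for transitivity.

\begin{lemma}[Cut rule]\label{L:cut}
Let $\prec$ be a bicongruence, let $p$, $q\in P$, and let $Z\ci P$ be
finite.
\begin{enumerate}
\item[(i)] If $p\prec Z$ and $Z^\dtr\prec q$, then $p\prec q$.
\item[(ii)] If $p\prec Z^\utr$ and $Z\prec q$, then $p\prec q$.
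\end{enumerate}
\end{lemma}

\begin{proof}
(i). Fix $Z$ and $q=\pr{c,d}$. We induct on the number of $z\in Z$ for which
$p\ltr z$ fails. If there are none, then $p\in Z^\dtr$, so $p\prec q$.

Otherwise, let $p=\pr{a,b}$ and let $z=\pr{x,y}$ be such an element. The
pairs $\pr{a\wedge x,b}$ and $\pr{a,b\wedge y}$ lie below $p$ and are in the
relation $\ltr$ to $z$. So they have fewer failures than $p$, and by
monotonicity the induction hypothesis applies to them:
\begin{equation}\label{E:ind}
  \pr{a\wedge x,b}\prec\pr{c,d},\qquad \pr{a,b\wedge y}\prec\pr{c,d}.
\end{equation}
Put $e=(a\wedge x)\vee c$. From $\pr{a,b}\prec\pr{x,y}$, the meet rule in
each coordinate gives $\pr{a,b}\prec\pr{a\wedge x,b\wedge y}$. By
monotonicity and \eqref{E:ind},
\[
  \pr{a,b}\prec\pr{e,b\wedge y}\quad\text{and}\quad
  \pr{a,b\wedge y}\prec\pr{e,d}.
\]
The $B$-section at $a$, $e$ is transitive, so $\pr{a,b}\prec\pr{e,d}$. The
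join rule, applied to the first relation in \eqref{E:ind} and to
$\pr{c,b}\prec\pr{c,d}$, gives $\pr{e,b}\prec\pr{c,d}$. The $A$-section at
$b$, $d$ is transitive, so $\pr{a,b}\prec\pr{c,d}$.

(ii). This is (i) for the duals of $A$ and $B$ and the converse of $\prec$.
\end{proof}

\section{Congruences on the lattice tensor product}\label{S:main}

In this section, we assume only that $L=A\ltp B$ is defined.

\begin{definition}
For $\gamma\in\Con L$ and $p$, $q\in P$, write $p\prec_\gamma q$, if there
are $H$, $K\in L$ such that
\[
  p\in H,\qquad H\leq_\gamma K,\qquad K\ltr q.
\]
\end{definition}

First we show that $\prec_\gamma$ determines $\gamma$.

\begin{lemma}\label{L:recover}
Let $H=\BoxCl(X)$ and $K=Y^\dtr$ belong to $L$, with $X$ and $Y$ finite and
nonempty. Then $H\leq_\gamma K$ iff $X\prec_\gamma Y$.
\end{lemma}

\begin{proof}
If $H\leq_\gamma K$, then $H$ and $K$ witness that $X\prec_\gamma Y$.
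Conversely, let $H_{pq}$ and $K_{pq}$ witness that $p\prec_\gamma q$, for
$p\in X$ and $q\in Y$. Then
\[
  H\ci\bigvee_{p\in X}\bigcap_{q\in Y}H_{pq}
  \leq_\gamma\bigvee_{p\in X}\bigcap_{q\in Y}K_{pq}\ci K.\qedhere
\]
\end{proof}

A single instance of $\prec_\gamma$ can be tested on a single interval
of~$L$.

\begin{lemma}\label{L:cell}
Let $H\in L$ satisfy $\pr{a,b}\in H\ci(a\circ b)\cup(c\bp d)$. Then
\[
  \pr{a,b}\prec_\gamma\pr{c,d}\quad\text{iff}\quad
  H\leq_\gamma H\cap(c\bp d).
\]
\end{lemma}

\begin{proof}
Put $K=H\cap(c\bp d)\in L$, so that $H=K\cup(a\circ b)$. If
$H\leq_\gamma K$, then $H$ and $K$ are witnesses. Conversely, let $H'$ and
$K'$ be witnesses. Then $a\circ b\ci H\cap H'$ and $H\cap K'\ci K$, whence
\[
  H=K\vee(H\cap H')\leq_\gamma K\vee(H\cap K')=K.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:isbicong}
For every $\gamma\in\Con L$, the relation $\prec_\gamma$ is a bicongruence.
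\end{lemma}

\begin{proof}
By symmetry, it is enough to consider the $A$-section at $b$, $d$. Every
finite subset of $A$ lies in an interval, so it suffices to show that this
section is admissible on each interval $[u,v]$. Choose $T\in L$ containing
$\pr{v,b}$, and define $g\colon[u,v]\to L$ by
\[
  g(x)=T\cap(u\bp b)\cap(x\bp d).
\]
Then
\begin{equation}\label{E:g}
  g(x)=g(u)\cup(x\circ b).
\end{equation}
Indeed, the right side is contained in $g(x)$. If $\pr{s,t}\in g(x)-g(u)$,
then $s\nleq u$ and $t\nleq d$, which forces $t\leq b$ and $s\leq x$.

By its definition, $g$ preserves meets. It also preserves joins: the closed
set $g(x)\vee g(y)$ contains $g(u)$, $\pr{x,b}$, and $\pr{y,b}$, hence
$\pr{x\vee y,b}$, and hence $g(x\vee y)$, by \eqref{E:g}.

Let $a$, $c\in[u,v]$. By \eqref{E:g}, Lemma~\ref{L:cell} applies to
$H=g(a)$, and $H\cap(c\bp d)=g(a)\cap g(c)$. Therefore,
\[
  \pr{a,b}\prec_\gamma\pr{c,d}\quad\text{iff}\quad g(a)\leq_\gamma g(c).
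\]
The inverse image of $\leq_\gamma$ under a lattice homomorphism is
admissible.
\end{proof}

\begin{lemma}\label{L:onto}
Every bicongruence $\prec$ equals $\prec_\gamma$, for some
$\gamma\in\Con L$.
\end{lemma}

\begin{proof}
For $H$, $K\in L$, write $H\sqsubseteq K$, if $H\prec K^\utr$. This relation
extends containment, because $\prec$ contains $\ltr$. For $H=\BoxCl(X)$ and
$K=Y^\dtr$, with $X$ and $Y$ finite,
\begin{equation}\label{E:test}
  H\sqsubseteq K\quad\text{iff}\quad X\prec Y.
\end{equation}
One direction holds since $X\ci H$ and $Y\ci K^\utr$. For the other, let
$X\prec Y$, let $p\in H$, and let $q\in K^\utr$. Since $Y^\dtr\ltr q$,
Lemma~\ref{L:cut}(i) gives $X\prec q$. Since $p\ltr X^\utr$,
Lemma~\ref{L:cut}(ii) gives $p\prec q$.

By \eqref{E:test} and \eqref{E:ops}, the relation $\sqsubseteq$ satisfies
the join and meet rules. It is transitive: if
$H\sqsubseteq K\sqsubseteq N$ and $K=Y^\dtr$ with $Y$ finite, then
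$H\prec Y$ and $Y^\dtr\prec N^\utr$, so $H\prec N^\utr$, by
Lemma~\ref{L:cut}(i). By Lemma~\ref{L:adm}, ${\sqsubseteq}={\leq_\gamma}$,
for some $\gamma\in\Con L$.

The definitions give ${\prec_\gamma}\ci{\prec}$. Conversely, let $p\prec q$.
Choose a member $Y^\dtr$ of $L$ containing $p$, with $Y$ finite. Then
$K=(Y\cup\set{q})^\dtr$ belongs to $L$. By Lemma~\ref{L:fg}, $K=\BoxCl(X)$
with $X$ finite, and $H=\BoxCl(X\cup\set{p})$ belongs to $L$. We have
$X\ltr Y\cup\set{q}$, $p\ltr Y$, and $p\prec q$. So $H\leq_\gamma K$, by
\eqref{E:test}, and thus $p\prec_\gamma q$.
\end{proof}

We can now prove the Isomorphism Theorem.

\begin{theorem}\label{T:main}
Let $A$ and $B$ be lattices such that $L=A\ltp B$ is defined. There is a
unique isomorphism $\mu\colon\Conc A\otimes\Conc B\to\Conc L$ such that
\begin{equation}\label{E:mu}
  \mu\bigl(\Theta_A(a_0,a_1)\otimes\Theta_B(b_0,b_1)\bigr)
  =\Theta_L\bigl(H\cap(a_0\bp b_0),H\bigr),
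\end{equation}
whenever $a_0\leq a_1$ in $A$, $b_0\leq b_1$ in $B$, and $H\in L$ satisfies
\begin{equation}\label{E:H}
  \pr{a_1,b_1}\in H\ci(a_1\circ b_1)\cup(a_0\bp b_0).
\end{equation}
Such an $H$ always exists.
\end{theorem}

\begin{proof}
The map $\gamma\mapsto{\prec_\gamma}$ is isotone, and it reflects the order,
by Lemmas \ref{L:fg}(i) and~\ref{L:recover}. By Lemmas \ref{L:isbicong}
and~\ref{L:onto}, its range is the set of bicongruences. Together with
Lemma~\ref{L:biideal}, this gives an isomorphism from the lattice of
bi-ideals of $\Conc A\times\Conc B$ onto $\Con L$. Let $\mu$ be its
restriction to the compact elements.

The bi-ideal $\Theta_A(a_0,a_1)\otimes\Theta_B(b_0,b_1)$ is the least $I$
with $\pr{a_1,b_1}\prec_I\pr{a_0,b_0}$. So its image is the least $\gamma$
with $\pr{a_1,b_1}\prec_\gamma\pr{a_0,b_0}$. By Lemma~\ref{L:cell}, this is
the right side of \eqref{E:mu}.

If $T\in L$ contains $\pr{a_1,b_1}$, then
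$H=T\cap(a_0\bp b_1)\cap(a_1\bp b_0)$ satisfies \eqref{E:H}. Finally, $\mu$
is unique, because the tensors in \eqref{E:mu} join-generate its domain.
\end{proof}

\section{The three cases; representable semilattices}\label{S:cases}

Three choices of $H$ yield Theorems 7.3, 9.3, and 10.1 of \cite{Box}.

\begin{corollary}\label{C:cases}
In each of the following cases, $A\ltp B$ is defined, and $\mu$ is the
unique isomorphism that takes $\Theta_A(a_0,a_1)\otimes\Theta_B(b_0,b_1)$,
for all $a_0\leq a_1$ and $b_0\leq b_1$, to the congruence shown.
\begin{enumerate}
\item[(i)] $A$ and $B$ have a zero:
\[
  \Theta\bigl((a_0\ltp b_1)\vee(a_1\ltp b_0),\ a_1\ltp b_1\bigr).
\]
\item[(ii)] $A$ is bounded:
\[
  \Theta\bigl((a_0\bp b_0)\cap(0_A\bp b_1),\
  (a_1\bp b_0)\cap(0_A\bp b_1)\bigr).
\]
\item[(iii)] $A$ and $B$ have a unit, and then $A\ltp B=A\bp B$:
\[
  \Theta\bigl(a_0\bp b_0,\ (a_0\bp b_1)\cap(a_1\bp b_0)\bigr).
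\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i). Every $a\ltp b=(a\bp0_B)\cap(0_A\bp b)$ belongs to $A\ltp B$. Take
$H=a_1\ltp b_1$. Then $H\cap(a_0\bp b_0)=(a_0\ltp b_1)\cup(a_1\ltp b_0)$.
This union belongs to $A\ltp B$, so it is the join.

(ii). The box $0_A\bp b_1=1_A\ltp b_1$ is confined. Take
$H=(a_1\bp b_0)\cap(0_A\bp b_1)$.

(iii). Every set is confined by $1_A\ltp1_B=P$. Take
$H=(a_0\bp b_1)\cap(a_1\bp b_0)$.

In each case, \eqref{E:H} holds, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $S\cong\Conc A$ and $T\cong\Conc B$. If $A$ and $B$ have a zero, or if
$A$ is bounded, then $S\otimes T\cong\Conc(A\ltp B)$, by
Corollary~\ref{C:cases}. In the first case, $\bot=0_A\ltp0_B$ is a zero of
$A\ltp B$.
\end{proof}

\section{Discussion}

Several ingredients are borrowed. The relation $\ltr$ and its Galois
connection come from R.~Wille \cite{Wille}, by way of \cite{Box}, and the
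study of congruences through the relation that presents a lattice is
familiar from his concept analysis. The pairs $p_S$ and $q_S$ of
Lemma~\ref{L:fg} are adapted from Lemmas 3.8 and 2.7 of \cite{Box}. The
intervals in Lemma~\ref{L:cell} generalize those by which \cite{Box} and
\cite{Rev} describe the isomorphism. Lemma~\ref{L:cut} is named after
Gentzen's cut rule, which it resembles.

The simplification comes from using both finite presentations of an element
of $A\ltp B$, as $\BoxCl(X)$ and as $Y^\dtr$. With them, one displayed line
recovers a congruence from its bicongruence (Lemma~\ref{L:recover}), and the
cut rule constructs the congruence from the bicongruence
(Lemma~\ref{L:onto}). So the proof needs no maps between different tensor
products, no sub-tensor products or L-congruences, and no direct limits. It
does not invoke the distributivity of congruence lattices. The relation
$\prec_\gamma$ is defined without assuming that boxes or the sets $a\ltp b$
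belong to $A\ltp B$, which is why zeros and units need no separate
treatment.

The argument also gives the inverse of $\mu$. By Lemma~\ref{L:recover}, for
$H=\BoxCl(X)$ and $K=Y^\dtr$ as in that lemma,
\[
  \mu^{-1}\bigl(\Theta^+(H,K)\bigr)=
  \bigvee\bigl(\,\Theta^+(a,c)\otimes\Theta^+(b,d)\bigm|
  \pr{a,b}\in X,\ \pr{c,d}\in Y\,\bigr).
\]

\section{An open problem}

The theorem of \cite{Rev}, which the proof in \cite{Box} quotes, covers all
capped sub-tensor products of lattices with zero. We have bypassed that
theorem, not reproved it. Our argument needs every element to be a finite
intersection of boxes, and this fails in $M_3\otimes M_3$; see
\cite[Example 5.4]{Box}.

\begin{problem}
Can bicongruences be used to give an equally short proof for all capped
sub-tensor products?
\end{problem}

\begin{thebibliography}{9}

\bibitem{CzSz}
G.~Cz\'edli and L.~Szab\'o,
\emph{Quasiorders of lattices versus pairs of congruences},
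Acta Sci. Math. (Szeged) \textbf{60} (1995), 207--211.

\bibitem{GG}
G.~Gr\"atzer and M.~Greenberg,
\emph{Lattice tensor products. III. Congruences},
Acta Math. Hungar. \textbf{98} (2003), 167--173.

\bibitem{GLQ}
G.~Gr\"atzer, H.~Lakser, and R.~W. Quackenbush,
\emph{The structure of tensor products of semilattices with zero},
Trans. Amer. Math. Soc. \textbf{267} (1981), 503--515.

\bibitem{Box}
G.~Gr\"atzer and F.~Wehrung,
\emph{A new lattice construction: the box product},
J. Algebra \textbf{221} (1999), 315--344; arXiv:math/0501418.

\bibitem{Rev}
G.~Gr\"atzer and F.~Wehrung,
\emph{Tensor products of semilattices with zero, revisited},
J. Pure Appl. Algebra \textbf{147} (2000), 273--301; arXiv:math/0501436.

\bibitem{Survey}
G.~Gr\"atzer and F.~Wehrung,
\emph{A survey of tensor products and related constructions in two
lectures},
Algebra Universalis \textbf{45} (2001), 117--134; arXiv:math/0501416.

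\bibitem{TuWe}
J.~T\r{u}ma and F.~Wehrung,
\emph{A survey of recent results on congruence lattices of lattices},
Algebra Universalis \textbf{48} (2002), 439--471; arXiv:math/0501375.

\bibitem{Wille}
R.~Wille,
\emph{Tensorial decomposition of concept lattices},
Order \textbf{2} (1985), 81--95.

\end{thebibliography}

\end{document}
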